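# A short proof of Asaoka's theorem on invariant volumes, by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asaoka proved that every transitive codimension-one Anosov flow is topologically equivalent to a smooth volume-preserving Anosov flow. We give a short proof. The new vector field is an explicit weighted average of the old one over short transverse segments, plus a small correction. The proof uses no symbolic dynamics, no singular measures and no change of differentiable structure. It also shows that the new vector field can be taken $C^0$-close to the old one, and joined to it by a straight segment of Anosov vector fields.

## 1. Introduction

Throughout, $M$ is a closed connected manifold of dimension $n$, *smooth* means $C^\infty$, and a *volume* is a positive density. An Anosov flow with generator $X$ and splitting $TM=E^s\oplus\mathbb RX\oplus E^u$ has *codimension one* if $E^u$ or $E^s$ is a line bundle. Reversing time if necessary, we assume $\dim E^u=1$. Two flows are *topologically equivalent* if a homeomorphism carries the oriented orbits of one to those of the other.

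**Theorem A** (Asaoka [1]). *Every topologically transitive codimension-one Anosov flow on a closed manifold is topologically equivalent to a smooth Anosov flow that preserves a smooth volume.*

### Previous work

Asaoka's proof extends a method of Cawley [2]. He uses a Markov partition and a Gibbs measure to construct measures on unstable leaves with prescribed Radon–Nikodym derivatives. These define a new differentiable structure, in which the flow is no longer smooth. He recovers a smooth flow using Hart's smoothing theorem for foliations [7] and a stability lemma for flows of low regularity. The deformation is performed twice: first to make the weak unstable foliation $C^1$, and then to obtain the volume.

I know of no other proof valid in all dimensions. In dimension three, Shannon [14] uses Birkhoff sections to obtain smooth models even for transitive topological Anosov flows. Also in dimension three, Gu and Shi [6] prescribe both Jacobians, and join by a path of Anosov flows any two transitive Anosov flows that are equivalent by a map homotopic to the identity. Their work relies on Asaoka's Radon–Nikodym realization theorem.

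The application to the Verjovsky conjecture proposed in [1] depended on a separate preprint and is not part of Theorem A. Fenley, Mann and Potrie [5] have since constructed counterexamples to that conjecture.

### What is new

We give a direct proof of the following sharper statement.

**Theorem B.** *Let $X$ be a smooth transitive codimension-one Anosov vector field on $M$. Arbitrarily $C^0$-close to $X$ there is a smooth vector field $Y$ such that*

1. *$Y$ preserves a smooth volume;*
2. *$(1-\lambda)X+\lambda Y$ is Anosov for every $\lambda\in[0,1]$.*

Theorem A then follows from ordinary structural stability. One cannot replace $C^0$ by $C^1$, because a periodic orbit whose return map has Jacobian different from $1$ persists under $C^1$-small perturbations.

The construction is as follows. Let $\rho$ be a long time average of the Jacobians of the flow, and let $A$ denote averaging over short segments transverse to the weak stable foliation. Up to a $C^1$-small correction,
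$$Y=\frac{A(\rho X)}{A\rho}.$$
This field almost preserves the density $A\rho$, because $A$ commutes with the divergence. Along the weak stable bundle, its derivative is almost that of $X$. In the transverse direction, the derivative is multiplied by a factor $\kappa$. This factor need not be close to $1$, but it is bounded between two positive constants, which is enough to preserve hyperbolicity.

The idea of changing only the unstable rate comes from [1, 2]. The individual tools are classical. Time averages of Jacobians are the usual approximations to the Sinai–Ruelle–Bowen measure of the reversed flow (compare [12]), although we never take their limit. The operator $A$ is a one-directional version of de Rham's regularization of currents. Formula (6) below is Friedrichs' commutator estimate, and (8) is the symmetrization behind Chebyshev's integral inequality.

## 2. Preliminaries

Until the proof of Theorem A in §6, $X$ is as in Theorem B and $\phi_t$ is its flow. Put $E=E^s\oplus\mathbb RX$. Fix a smooth Riemannian metric whose volume $m$ has total mass $1$. Divergences are taken with respect to $m$.

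We use five standard facts.

**(F1)** Since $\dim E^u=1$, the bundle $E$ is $C^1$. It is tangent to a $C^1$ foliation, the weak stable foliation [8, 9].

**(F2)** Since $X$ is transitive, every weak stable leaf is dense [13]. Indeed, each leaf meets the local strong unstable manifold of a point whose $\alpha$-limit set is $M$.

**(F3)** *Structural stability* [10]. Every vector field sufficiently $C^1$-close to a $C^1$ Anosov vector field is Anosov, with bundles of the same dimensions, and the two flows are topologically equivalent.

**(F4)** *The cone criterion, in terms of quadratic forms* ([15]; see also [11, 3]). Let $Y$ be a smooth vector field transverse to a smooth hyperplane field $N$. Let $P_t:N\to N$ be the derivative of its flow, followed by projection to $N$ along $Y$. Suppose a nondegenerate indefinite $C^1$ quadratic form $Q$ on $N$ satisfies $\frac{d}{dt}\big|_{t=0}Q(P_tv)>0$ for all nonzero $v\in N$. Then $Y$ is Anosov.

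**(F5)** If $e$ is a smooth function with $\int e\,dm=0$, there is a smooth vector field $G$ with $\operatorname{div}G=e$ and $\|G\|_{C^1}\le C\|e\|_{C^1}$, where $C$ depends only on the metric. One takes $G=\nabla\Delta^{-1}e$ and applies the Schauder estimate [4].

We first choose adapted norms, in the usual way. The Lie derivative is denoted by $\mathcal L$, and a quadratic form and its bilinear form are denoted by the same letter.

**Lemma 1.** *There are a smooth vector field $Z$, a $C^1$ one-form $\theta$, and a smooth quadratic form $g\ge0$ on $TM$ with kernel $\mathbb RX$, such that*
$$\ker\theta=E,\qquad \theta(Z)=1,\qquad \mathcal L_X\theta=a\theta\ \text{ with }\ a=\theta([Z,X])>0,$$
*and $(\mathcal L_Xg)(v)<0$ for all $v\in E\setminus\mathbb RX$. In particular, $a$ is $C^1$.*

If $E^u$ is not orientable, the pair $(Z,\theta)$ is defined only up to a common sign. That is, it lives on the double cover orienting $E^u$ and is odd under the deck involution. Every construction below is unchanged when $(Z,\theta)$ is replaced by $(-Z,-\theta)$, so this case needs no separate treatment.

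*Proof.* Take a $C^1$ one-form $\theta_0$ with kernel $E$. Let $g_0(v)$ be the squared length of the component of $v$ orthogonal to $X$. Put
$$\theta_1=\int_0^S\phi_t^*\theta_0\,dt,\qquad g=\int_0^S\phi_t^*g_0\,dt .$$
For large $S$, the form $\mathcal L_X\theta_1=\phi_S^*\theta_0-\theta_0$ is a positive multiple of $\theta_1$, and $\mathcal L_Xg=\phi_S^*g_0-g_0$ is negative on $E\setminus\mathbb RX$.

Choose a smooth $Z$ with $\theta_1(Z)$ so $C^1$-close to $1$ that $\theta=\theta_1/\theta_1(Z)$ still satisfies $\mathcal L_X\theta=a\theta$ with $a>0$. Evaluating this identity on $Z$ gives $a=\theta([Z,X])$. ∎

Let $\psi_s$ be the flow of $Z$. Unless stated otherwise, constants $C$ and those implicit in $O(\cdot)$ depend only on the data fixed so far and on fixed finite atlases. We write $f\asymp h$ for $C^{-1}h\le f\le Ch$.

## 3. The Jacobians of the flow

Define $J_t$ and $\Lambda_t$ by $\phi_t^*m=J_t\,m$ and $\phi_t^*\theta=\Lambda_t\,\theta$. Then
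$$\log J_t=\int_0^t(\operatorname{div}X)\circ\phi_u\,du,\qquad \log\Lambda_t=\int_0^t a\circ\phi_u\,du. \tag{1}$$

Call a smooth positive function $\rho$ on $M$ *$K$-regular* if it satisfies the following conditions.

- **(R1)** $\int\rho\,dm=1$.
- **(R2)** $|d\rho(v)|\le K\rho\,|v|$ for all $v\in E$.
- **(R3)** For every $p\in M$, every $\delta\in(0,\frac12]$ and every interval $B\subset[-1,1]$ of length $\frac13$,
$$\int_{-1}^1\rho(\psi_{\delta s}p)\,ds\le K\int_B\rho(\psi_{\delta s}p)\,ds .$$

Condition (R3) is a doubling property along the orbits of $Z$. All three conditions are preserved by convex combinations.

**Proposition 2.** *There is $K$ such that $J_t$ is $K$-regular for all $t\ge0$.*

*Proof.* Condition (R1) is clear. For $v\in E^s$, formula (1) gives
$$|d\log J_t(v)|\le C\int_0^t|D\phi_uv|\,du\le C|v|.$$
Also $X\log J_t=(\operatorname{div}X)\circ\phi_t-\operatorname{div}X$ is uniformly bounded. This proves (R2).

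We prove (R3) first at unit scale, and then at all scales by bounded distortion. For an immersed arc $I$ transverse to $E$, write
$$|I|=\int_I|\theta|,\qquad J_t(I)=\int_IJ_t\,|\theta| .$$
Decomposing $Z$ along $E\oplus E^u$ and using $\Lambda_t\ge1$, we find $L$ such that
$$|D\phi_tZ|\le L\Lambda_t=L\,|\theta(D\phi_tZ)|\qquad(t\ge0).$$
Call an arc *steep* if its tangent vectors satisfy $|v|\le L|\theta(v)|$. Orbit segments of $Z$ and their forward images under $\phi_t$ are steep. A steep arc $I$ has Riemannian length at most $L|I|$.

*Step 1. For each $\ell>0$ there is $C_\ell$ such that*
$$C_\ell^{-1}\le J_t(I)\le C_\ell\quad\text{for all }t\ge0\text{ and all steep }I\text{ with }\ell\le|I|\le1. \tag{2}$$

Cover $M$ by finitely many $C^1$ foliation boxes $(0,1)^{n-1}\times(0,1)$ for the weak stable foliation, each relatively compact in a larger one. Use coordinates $(x,y)$, so that the plaques are the sets $y=\text{const}$. In each box, $m\asymp dx\,dy$ and $|\theta|\asymp|dy|$. By (R2),
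$$J_t(x,y)\asymp J_t(x',y). \tag{3}$$
So if a transverse arc $I$ lies in a box, and $\Sigma(I)$ is the union of the plaques that it meets, then
$$J_t(I)\asymp\int_{\Sigma(I)}J_t\,dm .$$

A steep arc with $|I|\le1$ can be cut into a bounded number of pieces, each lying in a box. The upper bound in (2) therefore follows from (R1).

If also $|I|\ge\ell$, then for the longest piece the set $\Sigma$ contains a ball whose radius depends only on $\ell$. Every ball of that radius contains one of finitely many fixed nonempty open sets. So for the lower bound it suffices to show that $\inf_{t\ge0}\int_UJ_t\,dm>0$ for each nonempty open set $U$.

Suppose instead that $\int_UJ_{t_j}\,dm\to0$ for some sequence $t_j\ge0$. Let $H$ be the set of points having a neighbourhood over which the integral of $J_{t_j}$ tends to $0$. By (3), $H$ contains every plaque that it meets, so it is a union of leaves. It contains $U$, and every leaf meets $U$ by (F2). Hence $H=M$. Compactness gives $\int_MJ_{t_j}\,dm\to0$, contradicting (R1). This proves (2).

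*Step 2. Proof of (R3).* Let $I$ be the arc $s\mapsto\psi_{\delta s}p$, $s\in[-1,1]$, and let $I'$ be the subarc $s\in B$. Then $|I|=2\delta\le1$ and $|I'|=|I|/6$. We must bound $J_t(I')/J_t(I)$ from below.

Let $\tau$ be the largest time in $[0,t]$ with $|\phi_\tau I|\le1$. For $0\le u\le\tau$, the steep arc $\phi_uI$ has Riemannian length at most $Le^{-(\tau-u)\min a}$. The functions $a$ and $\operatorname{div}X$ are Lipschitz. So by (1), the oscillations of $\log\Lambda_\tau$ and $\log J_\tau$ on $I$ are at most $C$. Since $J_t=J_\tau\cdot(J_{t-\tau}\circ\phi_\tau)$, a change of variables gives
$$\frac{|\phi_\tau I'|}{|\phi_\tau I|}\asymp\frac{|I'|}{|I|}=\frac16,
\qquad
\frac{J_t(I')}{J_t(I)}\asymp\frac{J_{t-\tau}(\phi_\tau I')}{J_{t-\tau}(\phi_\tau I)} .$$
If $\tau=t$, the last quotient equals $|\phi_\tau I'|/|\phi_\tau I|$, because $J_0=1$. If $\tau<t$, then $|\phi_\tau I|=1$ and $|\phi_\tau I'|\ge C^{-1}$, so (2) applies to both arcs. In either case the quotient is bounded below by a positive constant. ∎

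We fix this $K$, and from now on say simply *regular*.

## 4. Averaging

Let $k(s)=1-s^2$. For small $\delta>0$ and a function or vector field $f$, define $Af$ by
$$(Af)\otimes m=\int_{-1}^1k(s)\,\psi_{\delta s}^*(f\otimes m)\,ds .$$
If $f$ is smooth, so is $Af$. Since $k$ is even, $A$ does not depend on the sign of $Z$.

Cover $M$ by finitely many smooth *flow boxes* for $Z$. These are charts $(x,z)\in\mathbb R^{n-1}\times\mathbb R$ in which $Z=\partial_z$. We take each to be relatively compact in a larger one, so that the formulas below make sense for small $\delta$. In a flow box we regard vector fields as $\mathbb R^n$-valued functions, so that $[Z,X]=\partial_zX$. Write $m=\sigma\,dx\,dz$ and
$$\langle F\rangle(x,z)=\int_{-1}^1k(s)\,F(x,z+\delta s)\,ds .$$
Then $Af=\sigma^{-1}\langle\sigma f\rangle$. Since $\operatorname{div}V=\sigma^{-1}\sum_i\partial_i(\sigma V^i)$ and $\langle\cdot\rangle$ commutes with partial derivatives,
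$$\operatorname{div}(AV)=A(\operatorname{div}V). \tag{4}$$

The following computation is the heart of the proof.

**Proposition 3.** *Let $\rho$ be regular and put $Y=A(\rho X)/A\rho$. At each point of each flow box there is a number $\kappa\in[C_0^{-1},C_0]$ such that, for all vectors $v$,*
$$Y-X=O(\delta),\qquad D(Y-X)\,v=(\kappa-1)\,\theta(v)\,[Z,X]+O(\delta|v|).$$
*Moreover, $|d\log A\rho|\le C/\delta$. All constants, including $C_0$, are independent of $\rho$ and $\delta$.*

*Proof.* Fix a point $p=(x,z)$ and put $p_s=(x,z+\delta s)$. Integrals are over $[-1,1]$ unless indicated otherwise. Let $r$ be the constant multiple of $\sigma\rho$ with $\langle r\rangle(p)=1$, and put $w(s)=r(p_s)$. Then
$$Y=\frac{\langle rX\rangle}{\langle r\rangle},\qquad\int k\,w\,ds=1 .$$
In the box, $r$ satisfies (R2) and (R3) with a larger uniform constant. Since $k\le1$ everywhere and $k\ge\frac89$ on $[0,\frac13]$, condition (R3) gives
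$$\int w\,ds\le C,\qquad \int_Bw\,ds\ge C^{-1}\quad\text{for every interval }B\subset[-1,1]\text{ of length }\tfrac13. \tag{5}$$

*Derivatives of an average.* By (F1), the bundle $E$ is spanned by $n-1$ vector fields of the form $V=\partial_{x_i}+b\,\partial_z$, with $b$ of class $C^1$. Let $F$ be smooth. We integrate by parts, using $k(\pm1)=0$ and $\partial_zF(p_s)=\delta^{-1}\frac{d}{ds}F(p_s)$. This gives
$$
\begin{aligned}
V\langle F\rangle(p)-\langle VF\rangle(p)
&=\int k(s)\,\bigl(b(p)-b(p_s)\bigr)\,\partial_zF(p_s)\,ds\\
&=\int\frac{d}{ds}\Bigl(k(s)\,\frac{b(p_s)-b(p)}{\delta}\Bigr)F(p_s)\,ds
=O\Bigl(\int|F(p_s)|\,ds\Bigr)
\end{aligned}\tag{6}
$$
and
$$\partial_z\langle F\rangle(p)=\frac1\delta\int2s\,F(p_s)\,ds. \tag{7}$$
Taking $F=r$ and using (R2) and (5), we get $|d\langle r\rangle(p)|\le C/\delta$. This proves the bound on $d\log A\rho$.

*The value of $Y$.* Taylor's formula gives $X(p_s)=X(p)+\delta s\,\partial_zX(p)+O(\delta^2)$. Hence
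$$Y(p)=X(p)+\delta\bar s\,\partial_zX(p)+O(\delta^2),\qquad\text{where }\ \bar s=\int s\,k(s)w(s)\,ds\in[-1,1].$$
In particular $Y-X=O(\delta)$.

*The derivative of $Y$.* Take $F=r\cdot(X-Y(p))$, where $Y(p)$ is a constant vector. Then $\langle F\rangle=\langle r\rangle\,(Y-Y(p))$, so $DY(p)=D\langle F\rangle(p)$. The two expansions above give
$$F(p_s)=w(s)\,\bigl(\delta(s-\bar s)\,\partial_zX(p)+O(\delta^2)\bigr).$$
Next, $VF=r\,DX\,V+(Vr)(X-Y(p))$. Here $DX\,V$ is Lipschitz, and $|Vr|\le Cr$ by (R2). Therefore
$$(VF)(p_s)=w(s)\,\bigl((DX\,V)(p)+O(\delta)\bigr).$$
Substituting in (6) and (7), and using (5), we obtain at $p$
$$DY\,V=DX\,V+O(\delta),\qquad \partial_zY=\kappa\,\partial_zX+O(\delta),\qquad \kappa=\int2s(s-\bar s)\,w(s)\,ds .$$
Since $v-\theta(v)Z\in E$ for every $v$, this is the asserted formula for $D(Y-X)$.

*Bounds on $\kappa$.* Insert $s-\bar s=\int(s-s')k(s')w(s')\,ds'$ into the definition of $\kappa$, and symmetrize in $s$ and $s'$. Since $s\,k(s')-s'k(s)=(s-s')(1+ss')$, we get
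$$\kappa=\iint(s-s')^2(1+ss')\,w(s)\,w(s')\,ds\,ds'. \tag{8}$$
The factor $(s-s')^2(1+ss')$ lies between $0$ and $8$ on $[-1,1]^2$, and is at least $\frac19$ on $[0,\frac13]\times[\frac23,1]$. So (5) bounds $\kappa$ above and below by positive constants. ∎

## 5. Hyperbolicity

**Lemma 4.** *Given $C_0\ge1$, there is $\varepsilon>0$ with the following property. Let $W$ be a smooth vector field. Suppose that at each point of each flow box there is $\kappa\in[C_0^{-1},C_0]$ such that*
$$|W|\le\varepsilon,\qquad\bigl|DW\,v-(\kappa-1)\,\theta(v)\,[Z,X]\bigr|\le\varepsilon|v|\quad\text{for all }v. \tag{9}$$
*Then $X+\lambda W$ is Anosov for every $\lambda\in[0,1]$.*

*Proof.* The field $\lambda W$ also satisfies (9), with $\kappa$ replaced by $(1-\lambda)+\lambda\kappa\in[C_0^{-1},C_0]$. So it suffices to treat $Y=X+W$.

Take a smooth one-form $\alpha$ with $\alpha(X)=1$, and let $N=\ker\alpha$. For small $\varepsilon$ we have $\alpha(Y)\ge\frac12$. We apply (F4) to
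$$Q=R\,\theta^2-g,$$
where the large constant $R$ will be chosen before $\varepsilon$. The form $Q$ is negative definite on the hyperplane $N\cap E$ of $N$. For large $R$ it also takes positive values on each fibre of $N$. Hence it is nondegenerate and indefinite on $N$. Note that $Q(X,\cdot)=0$.

Let $v\in N$ be a unit vector. In the rest of this proof, $O(\cdot)$ may depend on $R$ and $C_0$. If $\phi^Y_t$ is the flow of $Y$, then
$$P_tv=D\phi^Y_tv-c(t)\,Y,\qquad c(0)=0,\qquad c'(0)=\frac{(\mathcal L_Y\alpha)(v)}{\alpha(Y)} .$$
By (9), $Y$ is bounded in $C^1$, so $c'(0)=O(1)$. Also $Q(Y,v)=Q(W,v)=O(\varepsilon)$. Thus
$$\frac{d}{dt}\Big|_{t=0}Q(P_tv)=(\mathcal L_YQ)(v)+O(\varepsilon)=(\mathcal L_XQ)(v)+2Q(DW\,v,v)+O(\varepsilon).$$
Now use (9), together with $\mathcal L_X\theta=a\theta$ and $\theta([Z,X])=a$. The right side becomes
$$2R\,\kappa\,a\,\theta(v)^2+\Bigl[-(\mathcal L_Xg)(v)-2(\kappa-1)\,\theta(v)\,g([Z,X],v)\Bigr]+O(\varepsilon).$$

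The bracket is bounded and does not depend on $R$. By Lemma 1, it is positive when $\theta(v)=0$. The pairs $(v,\kappa)$ range over a compact set, so there is $\eta>0$ such that the bracket is at least $\eta$ whenever $|\theta(v)|\le\eta$.

Since $\kappa a\ge C_0^{-1}\min a>0$, we can fix $R$ so large that the first term plus the bracket is at least $\eta$ for all $(v,\kappa)$. For small $\varepsilon$ the whole expression is then positive, and (F4) applies. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* Take $C_0$ from Proposition 3, and then $\varepsilon$ from Lemma 4. We may take $\varepsilon$ as small as we like. Fix $\delta$ so small that the errors in Proposition 3 are at most $\varepsilon/2$ and $\varepsilon|v|/2$. From now on, constants may depend on $\delta$.

For every regular $\rho$ we have $\int A\rho\,dm=\int k\,ds=\frac43$ and $|d\log A\rho|\le C$. Since $M$ is connected, it follows that
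$$\|A\rho\|_{C^1}\le C,\qquad\|1/A\rho\|_{C^1}\le C. \tag{10}$$

For $T>0$ put
$$\rho_T=\frac1T\int_0^TJ_t\,dt,\qquad Y_T=\frac{A(\rho_TX)}{A\rho_T}.$$
By Proposition 2 and convexity, $\rho_T$ is regular. So for every $T$, the field $Y_T-X$ satisfies (9) with $\varepsilon/2$ in place of $\varepsilon$.

The identity $\frac{d}{dt}\phi_t^*m=\mathcal L_X(\phi_t^*m)$ says that $\partial_tJ_t=\operatorname{div}(J_tX)$. Together with (4), it gives
$$e_T:=\operatorname{div}\bigl((A\rho_T)\,Y_T\bigr)=A\bigl(\operatorname{div}(\rho_TX)\bigr)=\frac{AJ_T-AJ_0}{T}.$$
Both $J_T$ and $J_0$ are regular, so $\|e_T\|_{C^1}\le C/T$ by (10). Being a divergence, $e_T$ has integral zero. By (F5), there is a smooth vector field $G_T$ with $\operatorname{div}G_T=e_T$ and $\|G_T\|_{C^1}\le C/T$. Set
$$Y=Y_T-\frac{G_T}{A\rho_T}.$$
Then $Y$ is smooth and $\operatorname{div}\bigl((A\rho_T)Y\bigr)=0$. That is, $Y$ preserves the smooth volume $(A\rho_T)\,m$.

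By (10), $\|Y-Y_T\|_{C^1}\le C/T$. So for large $T$ the field $W=Y-X$ satisfies (9). In particular $|Y-X|\le\varepsilon$, and Lemma 4 shows that the segment from $X$ to $Y$ consists of Anosov vector fields. ∎

*Proof of Theorem A.* Suppose first that the flow is smooth, and take $Y$ from Theorem B. By (F3), the topological equivalence class of the flow of $(1-\lambda)X+\lambda Y$ is locally constant in $\lambda\in[0,1]$, hence constant. So the flows of $X$ and $Y$ are topologically equivalent.

If the generator is only $C^1$, first replace it by a $C^1$-close smooth vector field. By (F3), the new flow is a codimension-one Anosov flow equivalent to the old one, and so it is transitive.

Finally, suppose only that $(t,p)\mapsto\phi_t(p)$ is $C^1$. Such a flow is $C^1$-conjugate to one with a $C^1$ generator [7], as follows. Embed $M$ in a Euclidean space, with smooth tubular retraction $\pi$, and put
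$$h(p)=\pi\Bigl(\frac1\eta\int_0^\eta\phi_t(p)\,dt\Bigr).$$
For small $\eta>0$ the map $h$ is $C^1$-close to the identity, so it is a $C^1$ diffeomorphism. The vector $\frac{d}{dt}\big|_{t=0}h(\phi_tp)$ is the image of $(\phi_\eta(p)-p)/\eta$ under $D\pi$, and so depends $C^1$ on $p$. Hence $h\circ\phi_t\circ h^{-1}$ has a $C^1$ generator, and the previous case applies. ∎
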